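\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}
\newcommand{\Sc}{\mathbf S^1}
\newcommand{\1}{\mathbf 1}
\def\d{{\rm d}}

\begin{document}

\title[A criterion for stability on the circle]{A necessary and sufficient condition for stability of iterated function systems on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an arbitrary Iterated Function System of circle homeomorphisms is asymptotically stable if and only if it has a unique invariant measure and is aperiodic on the support of that measure. Nothing is assumed about orbits, smoothness or the number of maps. The same criterion holds for every Feller operator which does not increase variation, in particular for noninvertible systems which are injective on average. For homeomorphisms we also describe the systems that are not stable. Apart from one explicit family, their distributions are asymptotically periodic. Away from the finite orbits these distributions converge along an arithmetic progression, and the e--property and the Strong Law of Large Numbers hold.
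\end{abstract}

\maketitle

\section{Introduction}

Random compositions of circle homeomorphisms have a well developed theory, for which we refer to \cite{DKN} and \cite{Mal}. A basic question is whether the Markov operator $P$ of such an Iterated Function System is asymptotically stable, that is, whether the distributions $P^n\nu$ converge to a limit independent of $\nu$. Szarek and Zdunik \cite[Theorem 14]{SZ} proved this for finitely many orientation preserving homeomorphisms, provided that one of them has dense orbits and that small arcs can be contracted. They also obtained the e--property and the Strong Law of Large Numbers ({\bf SLLN}). Minimal actions are treated in \cite{SZ2}.

The most general results are due to Malicet \cite{Mal}. He proved convergence of $P^n\nu$ for aperiodic systems whose maps preserve no common probability measure, and the {\bf SLLN} for systems with no finite orbit. See \cite{Choi, MS} for later refinements. Systems with a finite orbit, which include all systems of homeomorphisms of an interval or of the line, are not covered, and Malicet remarks that his techniques do not seem sufficient to treat them in general. For such systems convergence is known under additional assumptions, such as repelling endpoints \cite{CS}. Their invariant Radon measures are studied in \cite{BBS}.

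Noninvertible maps have been considered more recently. Brofferio, Oppelmayer and Szarek \cite{BOS} introduced systems of interval maps which are injective on average. Hille {\it et al.} \cite{HHOS} proved that such a system is stable when suitable maps push the points towards both endpoints.

Our aim is to remove the dynamical assumptions altogether. We consider any Feller operator on the circle whose dual does not increase the variation of functions. This class contains all systems of homeomorphisms and all systems which are injective on average. Our main result, Theorem \ref{main}, says that such an operator is asymptotically stable {\it if and only if} it has exactly one minimal set, is aperiodic on it and, when this set is finite, has no invariant measure charging its complement. In particular, for a uniquely ergodic system the only obstruction to stability is a continuous eigenfunction. For general Feller operators on the circle this is false.

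For homeomorphisms we go further and drop unique ergodicity too. Except for one explicit family of systems semiconjugate to irrational rotations, we show that $P^{n+d}\nu-P^n\nu\to0$ for an explicit $d$. Outside the union of the finite orbits the measures $P^{nd}\nu$ converge, and the e--property and the {\bf SLLN} hold. For homeomorphisms without finite orbits these conclusions are essentially contained in \cite{Mal} and in the classical theory of random rotations; we include short independent proofs. The new cases are those with a finite orbit and, in Theorem \ref{main}, the noninvertible ones.

Section 2 fixes the notation. Section 3 deals with uniqueness of an invariant measure. Bounded variation was used for this purpose in \cite{HOS}, and pointwise limits of ergodic averages play a similar role for tame maps \cite{Rom}.

Section 4 contains two auxiliary results. The second, on the escape of mass to a finite minimal set, is the main step of the paper. The criterion for stability is proved in Section 5.

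Sections 6, 7 and 8 concern homeomorphisms and treat asymptotic periodicity, the e--property and the {\bf SLLN}. There we use two familiar devices, atoms of maximal mass and the system of inverse maps (see \cite{DKN, SZ}). We end with an example showing that the theorem of \cite{SZ} fails for place--dependent probabilities.

\section{Notation}

Let $\Sc=\mathbb R/\mathbb Z$, and let $|I|$ be the length of an arc $I$. Closed arcs may reduce to points. We write $\mathcal M_1$ for the Borel probability measures on $\Sc$ with weak convergence, $\|\cdot\|$ for the supremum norm, and $\langle f,\nu\rangle=\int f\,\d\nu$.

A {\it Feller operator} $P$ acts on measures by $\langle f,P\nu\rangle=\langle P^*f,\nu\rangle$, where $P^*$ is a positive linear operator on $C(\Sc)$ with $P^*\1=\1$. Put $P^n(x,A)=P^n\delta_x(A)$. This kernel extends $P^*$ to bounded Borel functions and defines a Markov chain $(X_n)$. The function $P^n(\cdot,A)$ is lower semicontinuous for open $A$ and upper semicontinuous for closed $A$. A measure $\mu\in\mathcal M_1$ is {\it invariant} if $P\mu=\mu$. We call $P$ {\it asymptotically stable} if there is an invariant $\mu$ with $P^n\nu\to\mu$ for all $\nu\in\mathcal M_1$. It has the {\it e--property at $x$} if $\{P^{*n}f:n\ge0\}$ is equicontinuous at $x$ for every $f\in C(\Sc)$.

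A closed set $F$ is {\it invariant} if $P(x,F)=1$ for all $x\in F$. A nonempty closed invariant set containing no smaller one is {\it minimal}. Every nonempty closed invariant set contains a minimal set and carries an invariant measure, and the support of an invariant measure is invariant. If $\mu$ is the only invariant measure, then
\begin{equation}\label{ces}
\frac1N\sum_{n<N}P^{*n}f\to\langle f,\mu\rangle\quad\text{uniformly, for every $f\in C(\Sc)$.}
\end{equation}
We say that $P$ is {\it aperiodic} on a minimal set $F$ if there is no nonzero continuous $\phi:F\to\mathbb C$ with $P^*\phi=\lambda\phi$ on $F$, where $|\lambda|=1$ and $\lambda\ne1$.

The variation $\Var f$ is the supremum of $\sum_i|f(x_{i+1})-f(x_i)|$ over cyclically ordered points $x_1,\dots,x_k$, with $x_{k+1}=x_1$. It is lower semicontinuous under pointwise limits. If it is finite, then for each $\varepsilon>0$ the oscillation of $f$ is at least $\varepsilon$ at only finitely many points. We shall work with Feller operators satisfying
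\begin{equation}\label{V}\tag{V}
\Var P^*f\le\Var f\qquad\text{for $f\in C(\Sc)$.}
\end{equation}
Approximating indicators by continuous functions, we get from \eqref{V} that
\begin{equation}\label{arcs}
\Var P^{*n}\1_A\le2q\qquad\text{if $A$ is a union of $q$ closed arcs.}
\end{equation}

An {\it Iterated Function System} is a pair $(\Gamma,p)$, where $p$ is any Borel probability measure on the space of continuous maps of $\Sc$, or of its homeomorphisms, and $\Gamma$ is the support of $p$ in that space for the uniform topology. Its Feller operator is given by
$$
P^*f(x)=\int f(g(x))\,p(\d g).
$$
Let $\Gamma^n$ be the set of compositions of $n$ elements of $\Gamma$, called {\it words} of length $n$. A system of homeomorphisms clearly satisfies \eqref{V}. So does a system which is {\it injective on average}, in the following sense.

\begin{lem}
If $\int\#g^{-1}(t)\,p(\d g)\le1$ for every $t\in\Sc$, then $P$ satisfies \eqref{V}.
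\end{lem}

\begin{proof}
Let $f$ be continuous and of finite variation, and let $m$ be its variation measure, which has no atoms. Partition the circle into arcs $I_i=[x_i,x_{i+1})$. The sets $g(I_i)$ are connected, so
$$
\sum_i|f(g(x_{i+1}))-f(g(x_i))|\le\sum_im(g(I_i))\le\int\#g^{-1}(t)\,m(\d t).
$$
It remains to integrate with respect to $p$.
\end{proof}

\section{Uniqueness of an invariant measure}

\begin{prop}\label{unique}
Assume that $P$ satisfies \eqref{V} and has exactly one minimal set $F$, and that $F$ is infinite. Then $P$ has a unique invariant measure.
\end{prop}

This is a consequence of the following lemma.

\begin{lem}\label{liou}
Under the same assumptions, every function $u$ of finite variation with $P^*u=u$ is constant.
\end{lem}

\begin{proof}
Fix $\varepsilon>0$. Since $F$ is infinite, some point of $F$ has an open neighbourhood $U$ on which $u$ oscillates by at most $\varepsilon$. The set of $x$ with $P^n(x,U)=0$ for all $n\ge0$ is closed and invariant and does not contain $F$, so it is empty. By compactness there are $N$ and $\eta>0$ such that from every point the chain visits $U$ within $N$ steps with probability at least $\eta$. Hence it visits $U$ almost surely. Stopping the bounded martingale $u(X_n)$ at the first visit, we see that $u$ oscillates by at most $\varepsilon$ on the whole circle.
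\end{proof}

\begin{proof}[Proof of Proposition \ref{unique}]
Let $f$ be Lipschitz. By Helly's selection theorem a subsequence of $\frac1N\sum_{n<N}P^{*n}f$ converges pointwise to a function $u$ of finite variation. Then $P^*u=u$, so $u$ is constant. This constant equals $\langle f,\mu\rangle$ for every invariant $\mu$.
\end{proof}

\section{Auxiliary results}

Throughout this section $P$ satisfies \eqref{V} and has a unique invariant measure $\mu$. Then $F=\supp\mu$ is the only minimal set.

We shall use the Jacobs--de Leeuw--Glicksberg theorem (see \cite[Section 2.4]{Kr}). It says that if all orbits of a contraction $T$ of a complex Hilbert space are relatively compact, then every vector is the sum of a vector $f_0$ with $T^nf_0\to0$ and a vector from the closed span of the eigenvectors with eigenvalues of modulus one.

\begin{lem}\label{L2}
If $P$ is aperiodic on $F$, then $P^{*n}f\to\langle f,\mu\rangle$ in $L^2(\mu)$ for every $f\in L^2(\mu)$.
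\end{lem}

\begin{proof}
The operator $P^*$ is a contraction of $L^2(\mu)$. By Helly's theorem the orbits of Lipschitz functions are relatively compact, hence so are all orbits. Since $\mu$ is ergodic, the fixed vectors are constant. It is thus enough to exclude an eigenvalue $\lambda\ne1$ with $|\lambda|=1$.

Suppose that there is one. Choose a Lipschitz function $f$ with a nonzero orthogonal projection on its eigenspace. By the mean ergodic theorem, $\frac1N\sum_{n<N}\lambda^{-n}P^{*n}f$ tends to this projection. By Helly's theorem the projection has a version $\phi$ of finite variation. Expanding the square gives
$$
\iint|\phi(y)-\lambda^n\phi(x)|^2\,P^n(x,\d y)\,\mu(\d x)=0 .
$$
So there is $F_0\subset F$ of full measure such that, for $x\in F_0$ and every $n$, we have $\phi=\lambda^n\phi(x)$ almost everywhere for $P^n(x,\cdot)$.

Fix $\varepsilon>0$. Whether $F$ is finite or not, there is a nonempty relatively open $U\subset F$ on which $\phi$ oscillates by at most $\varepsilon$. The sets $U_n=\{x\in F:P^n(x,U)>0\}$ are relatively open and cover $F$, by minimality. On $U_n\cap F_0$ the function $\phi$ takes values in $\lambda^{-n}\phi(U)$. Therefore $\phi|_{F_0}$ is uniformly continuous. Since $F_0$ is dense in $F$, it extends to a continuous eigenfunction on $F$, contrary to aperiodicity.
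\end{proof}

By \eqref{ces}, the mass outside a neighbourhood of $F$ tends to zero on average. We now show that, for finite $F$, it cannot come back along a sparse sequence of times either.

\begin{prop}\label{escape}
If $F$ is finite, then $P^n(x,K)\to0$ for every $x\in\Sc$ and every compact $K\subset\Sc\setminus F$.
\end{prop}

\begin{proof}
Put $Y=\Sc\setminus F$ and call its components {\it gaps}. Suppose that the assertion fails at $x$; then $x\in Y$. Choose $n_k\to\infty$ such that the limits
$$
\rho_j=\lim_kP^{n_k-j}\delta_x,\qquad j\ge0,
$$
exist and $\rho_0(Y)>0$. We have $P\rho_{j+1}=\rho_j$. As $F$ is invariant, $\rho_j(Y)$ is nondecreasing in $j$; let $M>0$ be its limit. The measures $\sigma_j=M^{-1}\rho_j|_Y$ have masses increasing to $1$, and
\begin{equation}\label{back}
\langle P^{*n}\1_A,\sigma_{j+n}\rangle=\sigma_j(A)\qquad\text{for Borel $A\subset Y$.}
\end{equation}
For compact $K\subset Y$ and any $y$, the Ces\`aro means of $P^n(y,K)$ and of $\sigma_n(K)$ tend to $0$. This follows from \eqref{ces} and the identity $\sum_{n<N}\rho_n=\sum_{n<N}P^n\rho_{N-1}$.

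Let $q\ge1$ be the least number such that $\limsup_j\sigma_j(U)=1$ for some union $U$ of $q$ gaps. Choose $0<\eta<M/(10q)$ so small that, for all large $j$,
\begin{equation}\label{few}
\text{any $q-1$ gaps have total $\sigma_j$--measure at most $1-4\eta$.}
\end{equation}
There are arbitrarily large $j$ with $\sigma_j(U)>1-\eta^3$. Subtracting a constant from all $n_k$, we may assume that \eqref{few} holds for all $j\ge0$, and that for some $l\ge1$ and some union $I\subset U$ of $q$ compact arcs
\begin{equation}\label{start}
\sigma_0(I)\ge1-\eta^3,\qquad\sigma_l(I)\ge1-\eta^3 .
\end{equation}
Call a gap $J$ {\it heavy at time $j$} if $\sigma_j(J)>\eta$, and in that case fix a median $y_j(J)\in J$ of $\sigma_j|_J$.

\smallskip
{\it Step 1. The shape of $P^{*n}\1_A$.} Let $A\subset Y$ be a union of $q$ compact arcs with $\sigma_j(A)\ge1-\eta^2$. Put $u=P^{*n}\1_A$ and $B=\{u\ge1-\eta\}$. Since $u$ is upper semicontinuous and vanishes on $F$, the set $B$ is a compact subset of $Y$. Let $H$ be the union, over the gaps $J$, of the smallest subarcs of $J$ containing $B\cap J$. We claim the following.
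\begin{itemize}
\item[(S1)] The set $B$ meets exactly $q$ gaps, namely those heavy at time $j+n$. On the other gaps $u\le q\eta$.
\item[(S2)] If, in one gap, $y$ lies between $y'\in B$ and $y''$, then $u(y)\ge u(y'')-q\eta$. In particular $u\ge1-(q+1)\eta>1/2$ on $H$.
\item[(S3)] If $J$ is heavy at time $j+n$, then $\sigma_{j+n}(H\cap J)\ge3\eta$ and $y_{j+n}(J)\in H$.
\end{itemize}
Indeed, \eqref{back} gives $\sigma_j(A)\le\sigma_{j+n}(B)+(1-\eta)(1-\sigma_{j+n}(B))$, that is,
\begin{equation}\label{markov}
1-\sigma_{j+n}(B)\le(1-\sigma_j(A))/\eta\le\eta .
\end{equation}
By \eqref{few}, $B$ meets at least $q$ gaps. Each of them contributes at least $2(1-\eta)$ to $\Var u$, while $\Var u\le2q$ by \eqref{arcs}. So any further gap contributes at most $2q\eta$, and $u\le q\eta$ there. By \eqref{few} and \eqref{markov}, the part of $B$ in each of the $q$ gaps has measure at least $3\eta$, whereas $\sigma_{j+n}(Y\setminus B)\le\eta$. This proves (S1). It also proves (S3), because each side of a median, the median included, has measure greater than $\eta$ and so meets $B$. Finally, in the situation of (S2),
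$$
2\big(u(y')-u(y)+u(y'')\big)+2(q-1)(1-\eta)\le\Var u\le2q,
$$
and $u(y')\ge1-\eta$ gives the assertion.

\smallskip
{\it Step 2. Two disjoint targets.} Let $u_n$ and $H_n$ be the objects of Step 1 for $A=I$. By \eqref{start}, Step 1 applies both with $j=0$ and with $j=l$. Hence the same gaps are heavy at times $n$ and $n+l$, and for these gaps $y_n(J),y_{n+l}(J)\in H_n$.

If $H_n$ meets a compact arc $K\subset Y$, then one of the arcs of $H_n$ either contains an endpoint $a$ of $K$ or lies in $K$. In the first case $P^n(a,I)>1/2$, and in the second $\sigma_n(K)\ge3\eta$. Consequently,
\begin{equation}\label{dens}
\{n:H_n\cap K\ne\emptyset\}\quad\text{has density zero.}
\end{equation}
We may therefore fix a positive multiple $m$ of $l$ with $H_m\cap I=\emptyset$. By \eqref{start} and the first inequality in \eqref{markov}, both $\sigma_m(H_m)$ and $\sigma_{m+l}(H_m)$ are at least $1-\eta^2$. Let $I'\subset Y$ be a union of $q$ compact arcs which is disjoint from $I$ and contains $H_m$ in its interior. Put $u_n'=P^{*n}\1_{I'}$. Then $u_n+u_n'\le1$, Step 1 applies to $I'$ with $j=m$ and with $j=m+l$, and
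\begin{equation}\label{big}
\limsup_nu_n'(x)\ge\rho_m(H_m)\ge M(1-\eta^2)>M/2 .
\end{equation}

\smallskip
{\it Step 3. The contradiction.} Let $J$ be the gap containing $x$, and write $y_n=y_n(J)$. If $J$ is not heavy at time $n$, then it is not heavy at time $n+m$, and $u_n'(x)\le q\eta$ by (S1).

Let $J$ be heavy at time $n$. By (S2) and (S3), $u_n>1/2$ between $y_n$ and $y_{n+l}$, and $u_n'>1/2$ between $y_{n+m}$ and $y_{n+m+l}$. These two closed subarcs of $J$ are thus disjoint. So $y_{n+m}\ne y_n$, and the order of these two points does not change when $n$ is replaced by $n+l$. Since $l$ divides $m$, the sequence $y_n,y_{n+m},y_{n+2m},\dots$ is strictly monotone. By \eqref{dens} it does not stay in a compact part of $J$, so it tends to an end of $J$.

There are finitely many residue classes modulo $m$. Hence, for all large $n$ at which $J$ is heavy, $y_n$ lies between $x$ and $y_{n+m}$. By (S3) it then lies between $x$ and a point of $J$ where $u_n'\ge1-\eta$. Now (S2) gives
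$$
u_n'(x)\le u_n'(y_n)+q\eta\le1-u_n(y_n)+q\eta\le(2q+1)\eta .
$$
Thus $u_n'(x)\le(2q+1)\eta<M/2$ for all large $n$, which contradicts \eqref{big}.
\end{proof}

\section{Stability}

\begin{thm}\label{main}
Let $P$ be a Feller operator on $\Sc$ satisfying \eqref{V}, for instance the operator of any system of homeomorphisms, or of any system which is injective on average. Then $P$ is asymptotically stable if and only if the following conditions hold:
\begin{itemize}
\item[(a)] there is exactly one minimal set $F$;
\item[(b)] $P$ is aperiodic on $F$;
\item[(c)] if $F$ is finite, then every invariant measure is carried by $F$.
\end{itemize}
\end{thm}

\begin{proof}
A stable operator has only one invariant measure, which gives (a) and (c). If $P^*\phi=\lambda\phi$ on $F$ and $\phi(x)\ne0$, then $\langle\phi,P^n\delta_x\rangle=\lambda^n\phi(x)$ has to converge. This gives (b).

Assume now (a), (b) and (c). There is a unique invariant measure $\mu$. For infinite $F$ this is Proposition \ref{unique}. For finite $F$ it follows from (c), because the chain on $F$ is irreducible. So the results of Section 4 apply. It suffices to show that $P^n\delta_x\to\mu$ for each $x$.

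{\it Case 1: $F$ is finite.} Let $f\in C(\Sc)$ and $\varepsilon>0$. By Lemma \ref{L2} there is $m$ such that $|P^{*m}f-\langle f,\mu\rangle|<\varepsilon$ on $F$, and hence outside some compact $K\subset\Sc\setminus F$. Then
$$
|P^{*(n+m)}f(x)-\langle f,\mu\rangle|\le\varepsilon+2\|f\|P^n(x,K),
$$
and the last term tends to $0$ by Proposition \ref{escape}.

{\it Case 2: $F$ is infinite and $\mu$ has an atom $t$.} By Lemma \ref{L2}, $P^{*n}f(t)\to\langle f,\mu\rangle$ for every bounded Borel $f$. Let $h(y)$ be the probability that the chain started at $y$ visits $t$ at some time $n\ge0$. By the strong Markov property, $P^{*n}\1_{\{t\}}\to\mu(\{t\})h$ pointwise. Hence $P^*h=h$, and $h$ has finite variation by \eqref{arcs}. Lemma \ref{liou} gives $h\equiv h(t)=1$. Using the strong Markov property again, we get $P^n\delta_x\to\mu$.

{\it Case 3: $\mu$ has no atoms.} For $f\in C(\Sc)$ and any $m$, \eqref{ces} yields
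$$
\limsup_N\frac1N\sum_{n<N}|P^{*n}f(x)-\langle f,\mu\rangle|\le\int|P^{*m}f-\langle f,\mu\rangle|\,\d\mu .
$$
By Lemma \ref{L2} the left side is $0$. Applying this to a countable dense set of functions, we find a subsequence of $(P^n\delta_x)$ which tends to $\mu$. Put
$$
D(\nu)=\sup\{|\langle f,\nu-\mu\rangle|:f\in C(\Sc),\ \Var f\le1\}.
$$
Integration by parts bounds $D(\nu)$ by the supremum of $|\nu(I)-\mu(I)|$ over all arcs $I$. Since $\mu$ has no atoms, $D(P^n\delta_x)\to0$ along our subsequence. But $D(P\nu)\le D(\nu)$ by \eqref{V}, so the whole sequence tends to $0$.
\end{proof}

\begin{rem}
For a system $(\Gamma,p)$, conditions (a) and (b) depend only on $\Gamma$. Indeed, an eigenfunction on $F$ satisfies $|\phi|\le P^*|\phi|$. So $|\phi|$ is constant by minimality, and then $\phi\circ g=\lambda\phi$ on $F$ for all $g\in\Gamma$. If one of the maps has all orbits dense, then $F=\Sc$. If in addition every point has a neighbourhood with arbitrarily short images under words, then $\phi$ is locally constant and $\lambda=1$. Thus Theorem \ref{main} contains \cite[Theorem 14]{SZ}.
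\end{rem}

\begin{rem}
Theorem \ref{main} also holds on $[0,1]$, which is the setting of \cite{BOS, HHOS}. Let $\psi:\Sc\to[0,1]$ fold the circle in two, and let $\bar f(t)$ be the mean of $f$ over $\psi^{-1}(t)$. If $P^*$ does not increase variation on $[0,1]$, then $f\mapsto(P^*\bar f)\circ\psi$ satisfies \eqref{V}. The minimal sets, invariant measures and eigenfunctions of this operator are the symmetric lifts of those of $P$, and it is stable exactly when $P$ is.
\end{rem}

\begin{rem}
Condition \eqref{V} cannot be omitted. Identify the circle with $\mathbb R\cup\{\infty\}$ and consider the closed set
$$
C=\{\infty\}\cup\mathbb Z\cup\{j+1/k:\ j,k\in\mathbb Z,\ k\ge2,\ |j|\le k\}.
$$
Define a continuous map $T:C\to C$ by $T(k+\frac1k)=-(k+1)+\frac1{k+1}$ for $k\ge 2$, and by $T(y)=y+1$ elsewhere. Let $P^*f$ equal $f\circ T$ on $C$ and be affine on the complementary arcs. Since $C$ is countable and $\infty$ is the only periodic point, $\delta_\infty$ is the only invariant measure. So (a), (b) and (c) hold. Nevertheless the orbit of $1/2$ passes through all the points $1/k$, $k\ge2$.
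\end{rem}

\section{Asymptotic periodicity}

From now on $(\Gamma,p)$ is an arbitrary system of homeomorphisms, which may reverse orientation. Let $E$ be the union of all finite invariant sets, and put $Y=\Sc\setminus E$. Both sets are preserved by every $g\in\Gamma$. Let $\mathcal N$ be the set of lengths of those words which preserve orientation and have a fixed point. Put
$$
d=\gcd\mathcal N,\qquad\text{and $d=1$ if $\mathcal N=\emptyset$.}
$$

We call the system {\it exceptional} if there are a continuous function $\phi$ of modulus one on $\Sc$ and a number $\lambda$, not a root of unity, such that $\phi\circ g=\lambda\phi$ for all $g\in\Gamma$. Then $\mathcal N=\emptyset$ and $P^{*n}\phi=\lambda^n\phi$, so the system cannot be asymptotically periodic. Case 1 below shows that these are exactly the systems semiconjugate to irrational rotations whose angles agree modulo $1/k$ for some $k$.

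\begin{thm}\label{period}
If the system is not exceptional, then $P^{n+d}\nu-P^n\nu\to0$ weakly for every $\nu\in\mathcal M_1$.
\end{thm}

We need two observations. First, let $Z_n$ be the composition of the first $n$ random maps. If $f$ is $1$--Lipschitz and $x,y$ belong to an arc $C$, then
\begin{equation}\label{length}
|P^{*n}f(x)-P^{*n}f(y)|\le\mathbb E|Z_n(C)|=\int_{\Sc}\mathbb P(t\in Z_n(C))\,\d t .
\end{equation}
The second observation concerns the group $G$ generated by $\Gamma$.

\begin{lem}\label{group}
Assume that $E\ne\emptyset$. The orientation preserving elements of $G$ with a fixed point form a normal subgroup $G_0$ of finite index, and $E$ is the set of their common fixed points. In particular $E$ is closed. Every point of $Y$ is moved by some word belonging to $G_0$.
\end{lem}

\begin{proof}
All periodic points of an orientation preserving homeomorphism with a fixed point are fixed. So the elements of $G_0$ fix $E$ pointwise, and $G_0$ is the kernel of the action of $G$ on the two orientations and on one nonempty finite invariant set. Conversely, a point fixed by $G_0$ has a finite orbit.

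Suppose that all words in $G_0$ fix $z$. If two words $a,a'$ have the same class in the finite group $G/G_0$, take a word $b$ in the inverse class. Then $ba(z)=z=ba'(z)$, so $a(z)=a'(z)$. Hence $z$ has a finite orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{period}]
We may assume that $\nu=\delta_x$.

\smallskip
{\it Case 1: $\mathcal N=\emptyset$.} No word has a periodic point, so all words preserve orientation and have irrational rotation numbers. Fix $g_1\in\Gamma$. By Poincar\'e's theorem there is a continuous monotone map $\psi$ of degree one which semiconjugates $g_1$ to an irrational rotation. Let $m$ be the unique measure which $\psi$ sends to the Lebesgue measure.

If some $g\in\Gamma$ does not preserve $m$, then $m(g(I))<m(I)$ for a closed arc $I\neq\Sc$. The rotation is minimal, so $g_1^kg(I)\subset I$ for some $k$. Then $g_1^kg$ has a fixed point, which is impossible. Hence every $g\in\Gamma$ preserves $m$, and $\psi\circ g=\psi+\alpha_g$ with $\alpha_g$ irrational.

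The function $e^{2\pi ik\psi}$ is an eigenfunction of $P^*$ with eigenvalue $c_k=\int e^{2\pi ik\alpha_g}p(\d g)$. If $|c_k|=1$ for some $k\ne0$, then $k\alpha_g$ is constant modulo $1$ and the system is exceptional. Otherwise $\psi$ sends every limit point of $(P^n\nu)$ to the Lebesgue measure, so $P^n\nu\to m$.

\smallskip
{\it Case 2: $\mathcal N\ne\emptyset$ and $E=\emptyset$.} Let $l\in\mathcal N$, and let $h\in\Gamma^l$ preserve orientation and have a fixed point. Then every forward orbit of $h$ converges.

Write $a(\rho)$ for the largest mass of a point under $\rho\in\mathcal M_1$. This is an upper semicontinuous function of $\rho$, and $a(P\rho)\le a(\rho)$. The numbers $\theta_n=\sup_sa(P^n\delta_s)$ decrease to a limit $\theta$. We claim that $\theta=0$.

Suppose not, and choose $s_n$ with $a(P^{2n}\delta_{s_n})\ge\theta-1/n$. Along a subsequence, $P^{n+j}\delta_{s_n}\to\nu_j$ for every $j\in\mathbb Z$. Then $a(\nu_j)\ge\theta$. Since $\nu_j=P^k\nu_{j-k}$, also $a(\nu_j)\le\theta_k$ for all $k$. Let $A_j$ be the finite set of atoms of $\nu_j$ of the maximal mass $\theta$. From $\nu_{j+1}=P\nu_j$ we get $A_{j+1}\subset g(A_j)$ for almost every $g$, hence for every $g\in\Gamma$. For large $j$ the cardinalities are constant, so $A_{j+1}=g(A_j)$. The sets $A_{j+kl}=h^k(A_j)$ then converge, as $k\to\infty$, to finite sets $A_j'$ with $g(A_j')=A_{j+1}'$ and $A_{j+l}'=A_j'$. Their union is a finite invariant set. This proves the claim.

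By independence, $\sup_t\mathbb P(t\in Z_n(C))$ is nonincreasing in $n$. If $n$ is fixed and the closed arc $C$ shrinks to a point, then the limit of this supremum is at most $\theta_n$, by compactness and Fatou's lemma. In view of \eqref{length}, $P$ has the e--property at every point.

Now take $f\in C(\Sc)$. Put $f_1=f-P^{*l}f$, and let $\beta$ be the limit of the nonincreasing sequence $\max P^{*n}f_1$. By the Arzel\`a--Ascoli theorem there are $n_k\to\infty$ such that $P^{*(n_k-jl)}f_1\to w_j$ uniformly, for every $j\ge0$. The functions $w_j$ are equicontinuous, $\max w_j=\beta$ and $w_j=P^{*l}w_{j+1}$. If $w_0(y)=\beta$, it follows that $w_j(h^j(y))=\beta$ for all $j$. So $w_j(y_*)\to\beta$, where $y_*=\lim h^j(y)$. The partial sums of $\sum_jw_j$ are bounded by $2\|f\|$, whence $\beta=0$. The same applies to $-f$, so $\|P^{*(n+l)}f-P^{*n}f\|\to0$. This holds for all $l\in\mathcal N$, and therefore for $l=d$.

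\smallskip
{\it Case 3: $E\ne\emptyset$.} Let $n_k\to\infty$ be such that $\rho_i=\lim_kP^{n_k-i}\delta_x$ exists for all $i\in\mathbb Z$. We have to show that $\rho_0=\rho_d$.

On $E$ the system acts through an irreducible random walk on $G/G_0$, whose period is $d$. Hence
$$
(\rho_0-\rho_d)|_E=(P^{m+d}-P^m)(\rho_{m+d}|_E)\to0\qquad\text{as $m\to\infty$.}
$$
It remains to prove that $\langle f,\rho_0\rangle=\langle f,\rho_d\rangle$ when $x\in Y$ and $f$ is Lipschitz with compact support in $Y$.

Lift the chain to $\hat Y=Y\times\{+,-\}$, letting orientation reversing maps change the sign. Order each component of $\hat Y$ according to its sign. Every $g\in\Gamma$ then maps components increasingly onto components. Write the lift of $f$ as $v-w$, where $v$ and $w$ are bounded and nondecreasing on each component. The operator $P^*$ preserves this property. By Helly's theorem we may assume that the pointwise limits
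$$
v_i=\lim_kP^{*(n_k-i)}v,\qquad w_i=\lim_kP^{*(n_k-i)}w
$$
exist for all $i\in\mathbb Z$. Since $v_i=P^*v_{i+1}$, the sequence $(v_{i+j}(X_j))_{j\ge0}$ is a bounded martingale. Let $L_i$ be its limit, and define $L_i'$ in the same way from $w$. Then $\langle f,\rho_i\rangle=\mathbb E(L_i-L_i')$. We shall show that $L_0-L_0'=L_d-L_d'$ almost surely.

Let $\Lambda\subset\hat Y$ be the random set of accumulation points of $(X_j)$. Let $r(y)$ be the probability that the chain started at $y$ visits the lift of $\supp f$ infinitely often. By Fatou's lemma $|v_i-w_i|\le\|f\|r$. By L\'evy's zero--one law, $r(X_j)\to0$ almost surely on $\{\Lambda=\emptyset\}$. So on this event $L_i=L_i'$ for all $i$.

To treat the other event we use the following facts. Almost surely, for all $z\in\Lambda$, $n\ge1$ and $g\in\Gamma^n$:
\begin{itemize}
\item[(R1)] $g(z)\in\Lambda$;
\item[(R2)] if $g\in G_0$ and $g(z)>z$, then $L_{i+n}\le L_i$ for all $i$; if $g\in G_0$ and $g(z)<z$, then $L_{i+n}\ge L_i$ for all $i$.
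\end{itemize}
To prove them, fix a countable family of compact arcs whose interiors form a base of $\hat Y$. Consider the countably many triples $(V,V',n)$, with $V,V'$ in the family, such that some $g\in\Gamma^n$ maps $V$ into the interior of $V'$. For each of them $\eta:=\inf_{y\in V}P^n(y,V')>0$. By the conditional Borel--Cantelli lemma, if $V$ is visited infinitely often, then so is $V'$. This gives (R1). If $V'$ lies to the right of $V$ in the same component and $X_j\in V$, then by monotonicity
$$
\eta\big(v_{i+n+j}(X_j)-v_{i+j}(X_j)\big)\le
\mathbb E\big(|v_{i+j+n}(X_{j+n})-v_{i+j}(X_j)|\ \big|\ X_0,\dots,X_j\big).
$$
By orthogonality of martingale increments, the squares of the right sides have summable expectations. So the right side tends to $0$ almost surely, and $L_{i+n}\le L_i$ whenever $V$ is visited infinitely often. The other case is symmetric, and (R2) follows.

Suppose now that $z\in\Lambda$. By Lemma \ref{group}, some word $g\in G_0$, of length $n$, moves $z$, say to the right. By (R1) the points $z<g(z)<g^2(z)$ belong to $\Lambda$. So the trajectory is at some time to the right of $g(z)$, and at a later time to the left of it in the same component. The word $g'$ applied in between, of length $n'$, preserves this oriented component and hence belongs to $G_0$. By monotonicity it moves $g(z)$ to the left. Now (R2) gives $L_{i+n}\le L_i\le L_{i+n'}$ for all $i$, so the sequence $(L_i)$ has period $nn'$.

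A periodic sequence satisfying $L_{i+l}\le L_i$ for all $i$, or the reverse inequality for all $i$, has period $l$. Therefore the length of any word in $G_0$ which moves $z$ is a period. If a word $h\in G_0$ fixes $z$, then $g$ and $gh$ both move $z$, so the length of $h$ is a period as well. Thus every element of $\mathcal N$ is a period, and $L_0=L_d$. Likewise $L_0'=L_d'$.
\end{proof}

By Theorem \ref{period}, all limit points of $(P^n\nu)$ are $P^d$--invariant. This gives a second form of the criterion.

\begin{cor}
A system of circle homeomorphisms is asymptotically stable if and only if it is not exceptional and $P^d$ has a unique invariant measure. If some $g\in\Gamma$ preserves orientation and has a fixed point, then asymptotic stability is equivalent to uniqueness of an invariant measure.
\end{cor}

\section{E--property}

\begin{lem}\label{atoms}
An invariant measure has no atoms in $Y$.
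\end{lem}

\begin{proof}
Otherwise, let $A$ be the finite set of those atoms in $Y$ which have the largest mass. Invariance gives $g^{-1}(A)=A$ for almost every $g$, hence for all $g\in\Gamma$. So $A\subset E$, which is absurd.
\end{proof}

\begin{thm}\label{conv}
Assume that the system is not exceptional. Then $P$ has the e--property at every point of $Y$. Moreover, for every $f\in C(\Sc)$ vanishing on $E$, the sequence $(P^{*nd}f)$ converges pointwise on $\Sc$ and uniformly on compact subsets of $Y$.
\end{thm}

\begin{proof}
Let $\tilde P$ be the operator of the system of inverse maps. This system has the same $E$ and $d$, and it is not exceptional. The right side of \eqref{length} equals $\tilde P^n\Leb(C)$. If the e--property fails at $x$, then $\tilde P^{n_k}\Leb(C_k)\ge\varepsilon$ for some $\varepsilon>0$, some $n_k\to\infty$ and some arcs $C_k$ shrinking to $x$. Hence a limit point $\rho$ of $(\tilde P^n\Leb)$ has an atom at $x$. By Theorem \ref{period} the measure $\frac1d\sum_{j<d}\tilde P^j\rho$ is $\tilde P$--invariant, so $x\in E$ by Lemma \ref{atoms}.

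For the second assertion we may assume that $f\ge0$. The functions $P^{*nd}f$ vanish on $E$, and every subsequence has a further subsequence converging locally uniformly on $Y$. Let $u$ and $u'$ be two such limits, along $(n_k)$ and $(n_k')$. They are nonnegative, continuous on $Y$ and zero on the closed set $E$, hence lower semicontinuous. By Theorem \ref{period}, $P^{*d}u'=u'$.

Fix $x$ and pass to a subsequence along which $P^{n_kd}\delta_x\to\rho$. Then $P^d\rho=\rho$, and
$$
u'(x)=\lim_k\langle u',P^{n_kd}\delta_x\rangle\ge\langle u',\rho\rangle
=\lim_k\langle P^{*n_k'd}f,\rho\rangle=\langle f,\rho\rangle=u(x).
$$
By symmetry $u=u'$.
\end{proof}

\begin{rem}
Neither assertion extends to $E$. The e--property fails at a repelling fixed point of a single map. As for convergence, identify an open arc having distinct endpoints with $\mathbb R$. Let $g_k$, $k\ge1$, be the translation by $(-1)^ka_k$ on this arc and the identity elsewhere, and choose it with probability proportional to $4^{-k^2}$. Put $n_k=4^{k^2+k}$, and take $a_0=1$ and $a_k>2n_ka_{k-1}$. With probability tending to $1$, the largest index used in the first $n_k$ steps is $k$. Hence $P^{n_k}\delta_0$ concentrates alternately near the two endpoints, although $d=1$.
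\end{rem}

\section{Strong Law of Large Numbers}

\begin{prop}
Assume that the system is not exceptional, and let $x\in\Sc$. Almost surely, either the empirical measures $\frac1N\sum_{n=1}^N\delta_{Z_n(x)}$ converge to an ergodic invariant measure carried by $Y$, or all their limit points are carried by $E$. In particular, $\frac1N\sum_{n=1}^Nf(Z_n(x))$ converges almost surely for every $f\in C(\Sc)$ vanishing on $E$.
\end{prop}

\begin{proof}
Let $f\in C(\Sc)$ vanish on $E$. By Theorem \ref{conv} the limit $\Pi f=\lim\frac1N\sum_{n<N}P^{*n}f$ exists. It is continuous on $Y$, vanishes on $E$ and is fixed by $P^*$. By the martingale convergence theorem and separability, almost surely $\Pi f(Z_n(x))$ has a limit $\xi(f)$ for all such $f$. Also, almost surely every limit point $\rho$ of the empirical measures is invariant. This is Breiman's argument \cite{Br}: one applies the law of large numbers to the bounded martingale differences $\varphi(X_{n+1})-P^*\varphi(X_n)$, $\varphi\in C(\Sc)$.

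The trajectory accumulates at each point of $\supp\rho$, so $\Pi f=\xi(f)$ on $Y\cap\supp\rho$. Therefore
$$
\langle f,\rho\rangle=\langle\Pi f,\rho\rangle=\rho(Y)\,\xi(f).
$$
It follows that at most one limit point satisfies $\rho(Y)=1$. Such a limit point is ergodic, because all the functions $\Pi f$ are $\rho$--almost everywhere constant. It remains to show that, almost surely, if one limit point charges $Y$, then all of them are carried by $Y$. We may assume that $E\ne\emptyset$.

Let $T$ be the set of starting points $y\in Y$ for which, almost surely, all limit points of the empirical measures are carried by $Y$. Equivalently, almost surely the upper density of $\{n:\dist(Z_n(y),E)<\delta\}$ tends to $0$ with $\delta$. If $y$ lies between $a$ and $b$ in a component of $Y$, then
$$
\dist(Z_n(y),E)\ge\min\{\dist(Z_n(a),E),\dist(Z_n(b),E)\}.
$$
So $T$ meets each component in an interval, and differs from its interior by a countable set. By Birkhoff's theorem every invariant measure vanishes on $Y\setminus T$. By Lemma \ref{atoms}, a limit point which charges $Y$ therefore charges the interior of $T$. The trajectory then enters $T$, and the Markov property completes the proof.
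\end{proof}

\begin{rem}
The theorem of \cite{SZ} does not extend to smooth positive probabilities depending on the point. Let $\tau=(1+\sqrt5)/2$, and let $g_0$ be the rotation by $\tau$. Let $g$ be the homeomorphism fixing $0$ with slope $\tau$ on $[0,\tau^{-2}]$ and slope $\tau^{-1}$ on $[\tau^{-2},1]$. Put $g_i=g\circ g_0^i$ for $1\le i\le k$, where $k$ is so large that the arcs $U_i=g_0^{-i}((0,\tau^{-2}))$ cover the circle. The family $\{g_0,\dots,g_k\}$ is admissible and contractive in the sense of \cite{SZ}. Choose smooth positive functions $p_0,\dots,p_k$ with sum $1$ such that $\sum_{i:\,x\in U_i}p_i(x)\ge9/10$ for all $x$, and let $P^*f=\sum_ip_i\cdot(f\circ g_i)$.

Let $D_q$ be the set of $x\in[0,1)\cap\mathbb Q(\tau)$ whose class modulo $\mathbb Z[\tau]$ has order $q$. Each branch of each map has the form $x\mapsto sx+b$, with $s\in\{1,\tau,\tau^{-1}\}$ and $b\in\mathbb Z[\tau]$. So the maps preserve $D_q$. Let $W(x)$ be the modulus of the Galois conjugate of $x$. The conjugate of $\tau$ is $-\tau^{-1}$, whence
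$$
P^*W\le\Big(\frac{9}{10\tau}+\frac{\tau}{10}\Big)W+c\le\frac34\,W+c\qquad\text{on $D_q$}
$$
for some constant $c$. The sublevel sets of $W$ in $D_q$ are finite. Hence, for $x\in D_q$, every limit point of $\frac1N\sum_{n<N}P^n\delta_x$ is an invariant measure carried by $D_q$. These sets are disjoint, so there are infinitely many mutually singular invariant measures.
\end{rem}

\begin{rem}
Our arguments give no rate of convergence. We also do not know whether Theorem \ref{main} remains true when \eqref{V} is weakened to $\sup_n\Var P^{*n}f\le c\Var f$. The value $c=1$ is used in an essential way in Step 1 of the proof of Proposition \ref{escape}.
\end{rem}

\end{document}
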